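# Peak-to-peak rejection of matched disturbances: bounds independent of the state dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how small feedback can keep the output of a linear system whose input is corrupted by an arbitrary bounded disturbance. The minimum-variance cost gives a classical lower bound for the optimal peak. For a plant with $n$ states, the best linear controller can miss this bound by a factor of order $\sqrt n$. We prove that nonlinear feedback removes the dependence on $n$. With one input and one output, the optimal peak lies between $M$ and $eM$, where $M$ is the Mahler measure of the numerator of the plant. With $m$ inputs and $p$ outputs it lies between $p^{-1/2}$ and $4m^{1/2}$ times the optimal $H_2$ norm, and both powers are sharp. As an application, we show that the number of values taken at an algebraic number $\theta$ by integer polynomials of height at most $eM(\theta)/2$ grows with the degree at the exact exponential rate $M(\theta)$.

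**Contents.** I. Introduction · II. Preliminaries · III. One input and one output · IV. Several inputs and outputs · V. Values of integer polynomials

## I. Introduction

This article determines the optimal worst-case performance of the system
$$
x_{k+1}=Ax_k+B(u_k+w_k),\qquad z_k=Cx_k+D(u_k+w_k),\qquad x_0=0, \tag{1}
$$
up to factors that do not depend on the number of states. Here $x_k\in\mathbb R^n$ is the state, $z_k\in\mathbb R^p$ the output, and $u_k\in\mathbb R^m$ the control. The disturbance $w_k\in[-1,1]^m$ is chosen by an adversary after $u_k$. It is called *matched* because it enters through the same channels as the control.

Let $\gamma_{\rm nl}$ be the infimum of the bounds on $\sup_k|z_k|_\infty$ that a causal controller can guarantee. Let $\gamma_{\rm lin}$ be the same quantity for linear time-invariant controllers. Let $\gamma_2$ be the optimal $H_2$ norm, which measures the best performance against white noise. Our main results are
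$$
\gamma_2\le\gamma_{\rm nl}\le e\,\gamma_2\quad(m=p=1),\qquad\quad
\frac{\gamma_2}{\sqrt p}\le\gamma_{\rm nl}\le4\sqrt m\,\gamma_2\quad\text{(in general)}. \tag{2}
$$
They are proved in Sections III and IV respectively.

The rejection of persistent bounded disturbances was formulated by Vidyasagar [1]. Dahleh and Pearson [2] reduced the linear problem to linear programming. Nonlinear controllers were studied by Dahleh and Shamma [3], and Stoorvogel [4] showed that they can be strictly better. Shamma [5] and Blanchini and Sznaier [6] described near-optimal nonlinear state feedback through controlled invariant sets. This yields an algorithm for each plant, but no formula for the optimal value.

Explicit *lower* bounds, in terms of unstable poles and zeros, follow from variance or entropy arguments; see for instance Fang and Zhu [7]. The question is whether such bounds describe the true limit of feedback for plants of high order. The best general upper bound known to us comes from linear controllers. For $m=p=1$ it exceeds the lower bound by a factor of order $\sqrt n$, and this loss is unavoidable for linear controllers (Theorem III.1). The inequalities (2) answer the question affirmatively for matched disturbances.

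We do not find the best numerical constants. For $m=p=1$ the best constant lies between $2$ and $e$. The matching assumption cannot be dropped, since without control authority the two optimal values are the $\ell_1$ and $\ell_2$ norms of a fixed impulse response.

For a single input, a linear controller replaces the numerator of the plant by one of its multiples. Finding the best multiple is an interpolation problem in the Wiener algebra. We keep this algebraic freedom but let the multiplier react to the disturbance. The problem then becomes the construction of a convex set that survives repeated removal of its short chords.

Operations on chords of this kind were used for lattice coverings and vector balancing by Banaszczyk and Szarek [8] and Banaszczyk [9], who controlled them by Gaussian measure. We control them by volume in Section III and by Dirichlet eigenvalues in Section IV. Section IV symmetrizes a body and then uses convexity along its sections. That device is borrowed from the recent work on the Komlós problem begun by Guo, Fang and Lu [10], and from its reformulations in terms of eigenvalues. We cite this work from memory, and we prove in full the form that we need.

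Section V applies the scalar bound to a counting problem for algebraic numbers.

## II. Preliminaries

### A. Notation

We write $|\cdot|$ for the Euclidean norm and $|\cdot|_\infty$ for the maximum norm. A sequence $(f_k)_{k\ge0}$ is extended by zero to $k<0$ and identified with the series $\sum f_k\zeta^k$, so that convolution is multiplication. We put
$$\|f\|_W=\sum_k|f_k|,\qquad \|f\|_2^2=\sum_k|f_k|^2,$$
using the Frobenius norm for matrix coefficients. The Wiener algebra $W$ consists of the series with $\|f\|_W<\infty$.

The Mahler measure of a scalar or vector polynomial $N$ is
$$
M(N)=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log|N(e^{i\phi})|\,d\phi\Big).
$$
If $g$ is scalar and holomorphic near the closed unit disk, then Jensen's inequality and the subharmonicity of $\log|g|$ give
$$
\|Ng\|_2\ge M(N)\,|g(0)|. \tag{3}
$$

A *controller* for (1) gives $u_k$ as a function of $w_0,\dots,w_{k-1}$. If $B$ has full column rank, this is the information contained in the states $x_0,\dots,x_k$. A controller is *admissible* if $x_k$ and $u_k$ are bounded uniformly in $k$ and $w$. Its *gain* is $\sup_{k,w}|z_k|_\infty$. Then $\gamma_{\rm nl}$ is the infimum of the gains of admissible controllers. The number $\gamma_{\rm lin}$ is the infimum over those admissible controllers that act by convolution.

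We assume throughout that $(A,B)$ is stabilizable. If $A+BF$ has spectral radius less than $1$, put
$$
T_F(\zeta)=D+\zeta(C+DF)\big(I-\zeta(A+BF)\big)^{-1}B .
$$
We define $\gamma_2=\inf_F\|T_F\|_2$, the infimum being over all such $F$.

The lower bounds in (2) are standard. We include the argument.

**Lemma II.1.** *For every plant (1), $\gamma_2\le\sqrt p\,\gamma_{\rm nl}$.*

*Proof.* Take an admissible controller with gain $\gamma$ and with $|x_k|^2+|u_k|^2\le R$. Fix $\varepsilon>0$. The theory of the linear-quadratic regulator provides a form $V(x)=x^TXx\ge0$ such that
$$
V(x)=\min_u\big\{|Cx+Du|^2+\varepsilon(|x|^2+|u|^2)+V(Ax+Bu)\big\}.
$$
The minimum is attained by a stabilizing feedback $u=Fx$. Summing along the closed-loop trajectories that start at the columns of $B$ gives
$$\gamma_2^2\le\|T_F\|_2^2\le\operatorname{tr}(D^TD+B^TXB).$$

Now let the coordinates of all the $w_k$ be independent uniform signs. Since $w_k$ is independent of $(x_k,u_k)$,
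$$
p\gamma^2\ge\mathbb E|z_k|^2\ge\operatorname{tr}(D^TD+B^TXB)+\mathbb EV(x_k)-\mathbb EV(x_{k+1})-\varepsilon R .
$$
Average over $0\le k<J$, let $J\to\infty$, and then let $\varepsilon\to0$. ∎

### B. Single-input plants and polynomials

Let $N$ be a polynomial with coefficients in $\mathbb R^p$. Consider the following game. At time $k$ a player, who knows $w_0,\dots,w_{k-1}$, names a number $c_k$. An adversary then picks $w_k\in[-1,1]$, and we set
$$\xi_k=c_k+w_k .$$
A strategy is admissible if $\xi_k$ is bounded uniformly in $k$ and $w$. Let $\gamma(N)$ be the infimum, over admissible strategies, of $\sup_{k,w}|(N\xi)_k|_\infty$.

For a plant with $m=1$ define
$$
\Delta(\zeta)=\det(I-\zeta A),\qquad N(\zeta)=\Delta(\zeta)\big(D+\zeta C(I-\zeta A)^{-1}B\big).
$$
The polynomial $N$ has degree at most $n$. We call it the *numerator* of the plant. Every polynomial of degree at most $n$ is the numerator of a controllable plant with $n$ states, namely a shift register.

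**Lemma II.2.** *If $m=1$, then $\gamma_{\rm nl}\le\gamma(N)$. If moreover $(A,B)$ is controllable, then $\gamma_{\rm nl}=\gamma(N)$ and $\gamma_2\ge M(N)$, and for $p=1$*
$$
\gamma_{\rm lin}=\inf\{\|Ng\|_W:\ g\in W\text{ real},\ g(0)=1\}. \tag{4}
$$

*Proof.* Define $\xi$ by $\Delta\xi=u+w$. As $\Delta(0)=1$, we have $\xi_k=c_k+w_k$ with $c_k=u_k-\sum_{j\ge1}\Delta_j\xi_{k-j}$. Hence controllers correspond to strategies. Moreover
$$z=N\xi,\qquad x=\zeta\operatorname{adj}(I-\zeta A)B\,\xi .$$
If $\xi$ is bounded, so are $x$ and $u$.

The $n$ coefficients of $\operatorname{adj}(I-\zeta A)B$ are unitriangular combinations of $B,AB,\dots,A^{n-1}B$. In the controllable case, $x_k$ is therefore an invertible linear function of $(\xi_{k-1},\dots,\xi_{k-n})$. The two notions of admissibility then agree.

A convolution controller gives $\xi=gw$ with $g(0)=1$. It is admissible exactly when $g\in W$, and for $p=1$ its gain is $\|Ng\|_W$. For a stabilizing $F$ we have $T_F=Ng$ with $g$ holomorphic near the closed disk, so (3) gives $\gamma_2\ge M(N)$. ∎

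In the controllable case one has in fact $\gamma_2=M(N)$, by the Szegő–Kolmogorov formula. Only the inequality is used below.

### C. Invariant convex sets

Let $U:\mathbb R^d\times\mathbb R\to\mathbb R^d\times\mathbb R^p$ be an injective linear map. We read $U(y,s)=(y',z)$ as one step of a system with state $y$, input $s$ and output $z$. Assume that there are matrices $G$ and $H$ such that
$$
U(y,s)=(y',z)\ \Longrightarrow\ y=Gy'+Hz,\qquad\text{and } G\text{ has spectral radius}<1. \tag{5}
$$
For a compact convex set $K\subset\mathbb R^d$ and $t>0$ put
$$
\Phi_t(K)=\big\{y:\ \text{there is }c\text{ with }U(y,c+w)\in K\times[-1,1]^p\text{ for all }|w|\le t\big\}.
$$
This set is compact and convex. It is symmetric about the origin if $K$ is.

Suppose that $0\in K\subset\Phi_t(K)$. Starting from $y=0$, one can then keep $y\in K$ and $|z|_\infty\le1$ forever, against input errors of size at most $t$. The next lemma produces such a set from a sequence of sets with varying error sizes.

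**Lemma II.3.** *Assume (5). Let $K_0,K_1,\dots$ be nonempty, compact, convex and symmetric, with $K_{j+1}\subset\Phi_{t_j}(K_j)$. Suppose that*
$$\liminf_{J\to\infty}\frac1J\sum_{j<J}t_j\ge t>0 .$$
*Then there is a compact convex set $K$ with $0\in K\subset\Phi_t(K)$.*

*Proof.* By (5), $K_{j+1}\subset GK_j+H[-1,1]^p$. Since $\sum_j\|G^j\|<\infty$, all the $K_j$ lie in one ball. Form the averages
$$
L_J=\frac1J\sum_{j=0}^{J-1}K_j,\qquad L_J'=\frac1J\sum_{j=1}^{J}K_j,\qquad \bar t_J=\frac1J\sum_{j=0}^{J-1}t_j ,
$$
where sums of sets are Minkowski sums. Averaging the centers $c$, and writing the errors as $\sigma t_j$ with a common $\sigma\in[-1,1]$, we get $L_J'\subset\Phi_{\bar t_J}(L_J)$.

The Hausdorff distance between $L_J$ and $L_J'$ is $O(1/J)$. By Blaschke's selection theorem, both converge along a subsequence to the same compact convex set $K$, and $0\in K$.

Let $y\in K$. Choose $y_J\in L_J'$ tending to $y$, with corresponding centers $c_J$. The $c_J$ are bounded because $U$ is injective, so we may assume that $c_J\to c$. Then $U(y,c+w)\in K\times[-1,1]^p$ for $|w|<t$. By closedness this also holds for $|w|\le t$. ∎

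## III. One input and one output

In this section $m=p=1$, $n\ge1$, and $(A,B)$ is controllable.

The quantity (4) is known in other settings. In number theory it is essentially the reduced length of a polynomial [11]. In matrix analysis it is the interpolation problem behind Schäffer's bound for inverses of matrices [12, 13]. In the present language, the known results read as follows.

**Theorem III.1** (after [12–15]). *One always has $\gamma_{\rm lin}\le\sqrt{e(n+1)}\,M(N)$. For every odd prime $q$ there is a plant with $n=2(q-1)$ states and $\gamma_{\rm lin}\ge\frac1{13}\sqrt n\,M(N)>0$.*

For nonlinear controllers the factor $\sqrt n$ disappears.

**Theorem III.2.** *For every real polynomial $N$ of degree at most $n$,*
$$
M(N)\le\gamma(N)\le\Big(1+\frac1n\Big)^nM(N).
$$
*In particular, $\gamma_2\le\gamma_{\rm nl}\le e\,\gamma_2$.*

If the output is the total input, $z=u+w$, then $N=\Delta$. Jensen's formula expresses $M(\Delta)$ through the eigenvalues of $A$, and we obtain the actuator range needed to keep an unstable system bounded.

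**Corollary III.3.** *Let $(A,B)$ be controllable with one input. Put $M(A)=\prod_i\max(1,|\mu_i|)$, where the $\mu_i$ are the eigenvalues of $A$ with multiplicity. Then the infimum of $\sup_{k,w}|u_k+w_k|$ over admissible controllers lies between $M(A)$ and $eM(A)$.*

The factor $(1+1/n)^n$ is attained for $n=1$. Take $x_{k+1}=x_k+u_k+w_k$ and $z=u+w$, so that $M(N)=1$. Against $w\equiv1$, boundedness of $x$ forces $\sup_k|u_k|\ge1$. At any time the adversary may switch to $w_k=\operatorname{sign}u_k$. Hence $\gamma_{\rm nl}\ge2$.

Theorems III.1 and III.2 also show that the largest ratio $\gamma_{\rm lin}/\gamma_{\rm nl}$ for these plants has exact order $\sqrt n$.

We prove Theorem III.2 in Subsection A. Subsection B contains a short proof of Theorem III.1 for completeness.

### A. A volume argument

The following elementary lemma says that the long chords of a convex body carry a fixed part of its volume.

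**Lemma III.4.** *Let $\Omega\subset\mathbb R^d\times\mathbb R$ be a convex body, $d\ge1$. Let $\ell(y)$ be the length of its chord above $y$. Then there is $s>0$ such that*
$$
s\cdot\operatorname{vol}_d\{\ell\ge s\}\ \ge\ (1+1/d)^{-d}\operatorname{vol}_{d+1}\Omega .
$$

*Proof.* For $0<r\le\max\ell$ put $v(r)=\operatorname{vol}_d\{\ell\ge r\}$. Then $\int v=\operatorname{vol}\Omega$. The function $\varphi=v^{1/d}$ is concave, by the Brunn–Minkowski inequality.

Since $v$ is bounded and upper semicontinuous, $rv(r)$ attains its maximum at some $s>0$. For $r$ in the domain and $0<\tau\le1$, concavity and maximality give
$$
\varphi(s)+\tau\big(\varphi(r)-\varphi(s)\big)\le\varphi\big(s+\tau(r-s)\big)\le\varphi(s)\Big(1+\tau\,\frac{r-s}s\Big)^{-1/d}.
$$
Subtract $\varphi(s)$, divide by $\tau$ and let $\tau\to0$. This yields $\varphi(r)\le\varphi(s)\big(1-\frac{r-s}{ds}\big)$. Therefore
$$
\operatorname{vol}\Omega\le v(s)\int_0^{(d+1)s}\Big(1-\frac{r-s}{ds}\Big)^d\,dr=(1+1/d)^d\,s\,v(s).\qquad∎
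$$

*Proof of Theorem III.2.* The lower bound follows from Lemmas II.1 and II.2. For the upper bound we may assume that $N\ne0$.

*Step 1: zeros outside the disk.* Write $N=RS$ with real polynomials $R$ and $S$, where all zeros of $R$ lie in the closed unit disk, $S$ has no zeros there, and $S(0)=1$. Put $\eta=S\xi$. Then $\eta_k$ equals $\xi_k$ plus a quantity known before time $k$. So the player can prescribe $\eta_k$ up to the same error $w_k$. Since $1/S\in W$, boundedness of $\eta$ implies boundedness of $\xi$. Thus $\gamma(N)\le\gamma(R)$.

Let $d=\deg R\le n$. By Jensen's formula the leading coefficient satisfies $|R_d|=M(N)$. If $d=0$, the choice $\eta=w$ gives $\gamma(R)\le M(N)$. Assume from now on that $d\ge1$.

*Step 2: an invariant set.* Fix $\rho>1$ and put $a_j=\rho^jR_j$. The polynomial $\sum a_j\zeta^j$ has all its zeros in the open disk. Define
$$
U(y,s)=\Big((s,y_1,\dots,y_{d-1}),\ \ a_0s+\sum_{j=1}^da_jy_j\Big).
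$$
Then $|\det U|=|a_d|$. If $U(y,s)=(y',z)$, then
$$
y_j=y'_{j+1}\quad(j<d),\qquad y_d=\frac1{a_d}\Big(z-\sum_{j=0}^{d-1}a_jy'_{j+1}\Big).
$$
So (5) holds, with $G$ a companion matrix of $\sum a_j\zeta^j$.

Start with $K_0=[-1,1]^d$. Given a symmetric convex body $K_j$, let
$$\Omega_j=U^{-1}\big(K_j\times[-1,1]\big).$$
This body has volume $2\operatorname{vol}K_j/|a_d|$. Its chord length $\ell$ satisfies $\Phi_t(K_j)=\{\ell\ge2t\}$. Let $2t_j$ be the number provided by Lemma III.4, and put $K_{j+1}=\Phi_{t_j}(K_j)$. Then $K_{j+1}$ is a symmetric convex body and
$$
\operatorname{vol}K_{j+1}\ge\frac{t}{t_j}\operatorname{vol}K_j,\qquad\text{where } t=\frac{1}{(1+1/d)^{d}\,|a_d|}.
$$

As in the proof of Lemma II.3, the sets $K_j$ lie in one ball, so their volumes are bounded. Hence $\prod_{j<J}(t_j/t)$ is bounded below by a positive constant. The inequality of arithmetic and geometric means gives $\liminf\frac1J\sum_{j<J}t_j\ge t$. Lemma II.3 now provides a compact convex $K$ with $0\in K\subset\Phi_t(K)$.

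*Step 3: the strategy.* Put
$$y^{(k)}=t\,\big(\rho^{-1}\eta_{k-1},\dots,\rho^{-d}\eta_{k-d}\big).$$
Then $y^{(0)}=0$ and
$$
U\big(y^{(k)},\,t\eta_k\big)=\big(\rho\,y^{(k+1)},\ t\,(R\eta)_k\big).
$$
Suppose that $y^{(k)}\in K$. The player takes a center $c$ from the definition of $\Phi_t(K)$ and arranges that $t\eta_k=c+tw_k$. Then $|(R\eta)_k|\le1/t$ and $\rho y^{(k+1)}\in K$. As $K$ is convex and contains $0$, also $y^{(k+1)}\in K$.

This strategy is admissible because $K$ is compact. It shows that
$$\gamma(R)\le1/t=(1+1/d)^d\rho^dM(N).$$
Let $\rho\to1$ and use $(1+1/d)^d\le(1+1/n)^n$. The last assertion of the theorem follows from $M(N)\le\gamma_2\le\gamma_{\rm nl}=\gamma(N)$. ∎

The vector $y^{(k)}$ is a linear function of $x_k$. The controller constructed here is therefore a memoryless state feedback.

### B. The linear bounds

*Proof of Theorem III.1.* For the upper bound we use the dilated Blaschke product of Nikolski [15]; see also Szehr [16, Section IV]. Assume $N\neq0$ and factor $N=RS$ as above, with $R=R_d\prod_{i\le d}(\zeta-\alpha_i)$. For $0<r<1$ put
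$$
g=\frac1{S\,\prod_i(1-r^2\bar\alpha_i\zeta)},\qquad b(\zeta)=\prod_i\frac{\zeta-r\alpha_i}{1-r\bar\alpha_i\zeta}.
$$
Then $g\in W$ is real, $g(0)=1$, and $(Ng)(\zeta)=R_d\,r^{-d}\,b(r\zeta)$. Since $\|b\|_2=1$, the Cauchy–Schwarz inequality gives
$$\|Ng\|_W\le M(N)\,r^{-n}(1-r^2)^{-1/2}.$$
Take $r^2=n/(n+1)$ and use (4).

For the lower bound we use Gauss sums, following Queffélec [14]. Let $\chi$ be a multiplicative character of order $q-1$ modulo $q$. Put
$$
\alpha_a=(1-1/q)\,\chi(a)\,e^{2\pi ia/q}\quad(1\le a<q),\qquad N=\prod_a(\zeta-\alpha_a)(\zeta-\bar\alpha_a).
$$
Then $M(N)=1$ and $N(0)\ge e^{-2}$.

The power sums $s_k=\sum_a\alpha_a^k$ satisfy $|s_k|\le\sqrt q$ for all $k\ge1$. For $k<q(q-1)$ this is the bound for Gauss sums. For the remaining $k$ we have $|s_k|\le(q-1)e^{-(q-1)}<1$.

Let $h=Ng$ with $g\in W$ and $g(0)=1$. Then $\sum_kh_ks_k=\sum_ah(\alpha_a)=0$, and hence
$$
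\|h\|_W\ge\frac{|h_0|\,s_0}{\sqrt q}\ge e^{-2}\,\frac{q-1}{\sqrt q}\ge e^{-2}\sqrt{n/3}\ge\frac{\sqrt n}{13}.\qquad∎
$$

## IV. Several inputs and outputs

One usually wants to bound several signals at once, for instance a tracking error and the actuator load. The dependence on the state dimension disappears in this setting as well.

**Theorem IV.1.** *For every stabilizable plant (1),*
$$
\frac{\gamma_2}{\sqrt p}\ \le\ \gamma_{\rm nl}\ \le\ 4\sqrt m\,\gamma_2 .
$$

Plants with $A=0$ and $C=0$ show that both powers are needed. If $D$ has one column of ones and is zero otherwise, then $\gamma_{\rm nl}=1$ and $\gamma_2=\sqrt p$. If $D$ has one row of ones and is zero otherwise, then $\gamma_{\rm nl}=m$ and $\gamma_2=\sqrt m$. Thus, for all $m$ and $p$, the lower bound is attained and the upper bound is optimal up to the factor $4$.

The theorem rests on a vector version of Theorem III.2, whose constant depends neither on the degree nor on $p$.

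**Proposition IV.2.** *For every polynomial $N$ with coefficients in $\mathbb R^p$, $\gamma(N)\le4M(N)$.*

When $p>1$ the map $U$ is not onto, and the volume identity of Section III is lost. We replace volume by a notion of size that is inherited by central sections.

For a nonempty bounded open set $\Omega\subset\mathbb R^d$ and a positive definite matrix $P$ put
$$
\lambda_P(\Omega)=\inf\Big\{\int\langle P\nabla f,\nabla f\rangle:\ f\in C_c^\infty(\Omega)\text{ real},\ \int f^2=1\Big\}.
$$
This is the first Dirichlet eigenvalue of $P^{-1/2}\Omega$. It decreases when $\Omega$ grows. We use three classical facts.

**(a)** For bounded open convex sets and $0\le\tau\le1$,
$$\lambda_P\big((1-\tau)\Omega_0+\tau\Omega_1\big)\le(1-\tau)\lambda_P(\Omega_0)+\tau\lambda_P(\Omega_1).$$
This is due to Brascamp and Lieb [17].

**(b)** Steiner symmetrization does not increase the first Dirichlet eigenvalue [18]. After a linear change of variables, it follows that symmetrization in the last coordinate does not increase $\lambda_{P\oplus a}$, for any $a>0$.

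**(c)** The lowest eigenvalue of $-d^2/ds^2+|s|$ on $\mathbb R$ is $1.01879\ldots$, the modulus of the first zero of the derivative of the Airy function. By scaling, for $a,\beta>0$ and $g\in C_c^\infty(\mathbb R)$,
$$
\int\big(a\,g'^2+\beta|s|\,g^2\big)\ge1.018\,a^{1/3}\beta^{2/3}\int g^2 .
$$

Call a nonempty, bounded, open, convex and symmetric set $\Omega$ *thick* if
$$
\lambda_P(\Omega)\le\frac{\pi^2}4\operatorname{tr}P\qquad\text{for all positive definite }P .
$$
The interval $(-1,1)$ is thick, and thickness is preserved by orthogonal maps.

**Lemma IV.3.**

1. *A product of thick sets is thick.*
2. *The intersection of a thick set with a nonzero linear subspace is thick in that subspace.*
3. *Let $\Omega\subset\mathbb R^d\times\mathbb R$ be thick, $d\ge1$, and let $\ell(y)$ be the length of its chord above $y$. Then $\{y:\ell(y)>1/2\}$ is thick.*

*Proof.* 1. Let $P_1$ and $P_2$ be the diagonal blocks of $P$. Use test functions of the form $f_1\otimes f_2$. The mixed terms vanish because $\int f_i\nabla f_i=0$. Hence
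$$\lambda_P(\Omega_1\times\Omega_2)\le\lambda_{P_1}(\Omega_1)+\lambda_{P_2}(\Omega_2).$$

2. Let $E$ be the subspace and let $P$ be positive definite on $E$. For $v\in E^\perp$ put $\Omega_v=\{y\in E:y+v\in\Omega\}$. If $\Omega_v$ is nonempty, then $\Omega_{-v}=-\Omega_v$ and $\Omega_0\supset\frac12(\Omega_v+\Omega_{-v})$. By (a), $\lambda_P(\Omega_0)\le\lambda_P(\Omega_v)$.

Applying this to each slice of a test function gives
$$\lambda_P(\Omega_0)\le\lambda_{P\oplus\varepsilon I}(\Omega)\le\frac{\pi^2}4\big(\operatorname{tr}P+\varepsilon\dim E^\perp\big).$$
Let $\varepsilon\to0$.

3. Put $r_0=\frac12\sup\ell$. The one-dimensional Poincaré inequality on each chord gives
$$\frac{a\pi^2}{4r_0^2}\le\lambda_{I\oplus a}(\Omega)\le\frac{\pi^2}4(d+a).$$
Letting $a\to\infty$ we find that $r_0\ge1$.

For $0\le r<r_0$ the set $\{\ell>2r\}$ is nonempty, open, convex and symmetric. Fix $P$ and put $\Lambda(r)=\lambda_P(\{\ell>2r\})$. This function is nondecreasing. It is also convex, by (a) and the concavity of $\ell$ on the projection of $\Omega$. So there is $\beta\ge0$ with
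$$
\Lambda(r)\ge\Lambda(1/4)+\beta\,(r-1/4)\qquad(0\le r<r_0).
$$

The Steiner symmetral of $\Omega$ is $\Omega^*=\{(y,s):2|s|<\ell(y)\}$. Let $f\in C_c^\infty(\Omega^*)$ with $\int f^2=1$, and let $a>0$. We estimate first on each horizontal slice, and then by (c) on each vertical line:
$$
\begin{aligned}
\int\Big(\langle P\nabla_yf,\nabla_yf\rangle+a(\partial_sf)^2\Big)
&\ge\int\Big(\Lambda(|s|)f^2+a(\partial_sf)^2\Big)\\
&\ge\Lambda(1/4)-\frac\beta4+1.018\,a^{1/3}\beta^{2/3}.
\end{aligned}
$$
By (b) and the thickness of $\Omega$, the infimum of the left side is at most $\frac{\pi^2}4(\operatorname{tr}P+a)$. Thus
$$
\Lambda(1/4)\le\frac{\pi^2}4\operatorname{tr}P+\Big(\frac{\pi^2}4a+\frac\beta4-1.018\,a^{1/3}\beta^{2/3}\Big).
$$
If $\beta=0$, let $a\to0$. If $\beta>0$, take $a=0.37^3\beta$; the bracket is then at most $(0.125+0.25-0.376)\beta<0$. In both cases $\Lambda(1/4)\le\frac{\pi^2}4\operatorname{tr}P$. ∎

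*Proof of Proposition IV.2.* Append a constant coordinate $\varepsilon>0$ to $N$. This does not decrease $\gamma(N)$, and the new Mahler measure tends to the old one as $\varepsilon\to0$. So we may assume that one coordinate of $N$ is a nonzero constant. Then every strategy of finite gain is admissible.

*Step 1: an isometric realization.* Let $n\ge1$ bound the degree of $N$. By the Fejér–Riesz theorem there is a real polynomial $O$ of degree at most $n$, without zeros in the closed disk, such that $|O|=|N|$ on the unit circle and $O(0)=M(N)$. Put $\eta=O\xi$. The player can prescribe $\eta_k$ up to the error $M(N)w_k$. The output is $z=(N/O)\eta$, so $\|z\|_2=\|\eta\|_2$ whenever $\eta$ is finitely supported.

Let $X_k=(\xi_{k-1},\dots,\xi_{k-n})$. The pair $(X_{k+1},z_k)$ is a fixed linear function of $(X_k,\eta_k)$. With input $\eta=0$ the state decays exponentially, because $O$ has no zeros in the closed disk. Let $Q(X)$ be the sum of $|z_k|^2$ along this free motion from $X$. Then $Q$ is a nonnegative quadratic form.

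Cut the input off once just before time $k$ and once just after it. Apply $\|z\|_2=\|\eta\|_2$ in both cases and subtract. This gives
$$
Q(X_{k+1})+|z_k|^2=Q(X_k)+\eta_k^2 . \tag{6}
$$
Every pair $(X,\eta)$ occurs at time $k=n$, so (6) is an identity.

The kernel of $Q$ is invariant under the free motion and produces no output. The system therefore descends to the quotient by this kernel. We identify the quotient, with norm $Q^{1/2}$, with Euclidean $\mathbb R^d$. By (6), one step of the system is then an isometry
$$U:\mathbb R^d\times\mathbb R\to\mathbb R^d\times\mathbb R^p .$$
If $d=0$, then $|z_k|=|\eta_k|$ and $\gamma(N)\le M(N)$. Assume that $d\ge1$.

Write $U(y,0)=(A_0y,C_0y)$. The matrix $A_0$ has spectral radius less than $1$. Since $U^TU=I$, the relation $U(y,s)=(y',z)$ implies $y=A_0^Ty'+C_0^Tz$. So (5) holds.

*Step 2: an invariant set.* Start from the thick set $K_0=(-1,1)^d$. Suppose that $K_j$ is thick. As $U$ is an isometry, parts 1 and 2 of Lemma IV.3 show that
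$$\Omega_j=U^{-1}\big(K_j\times(-1,1)^p\big)$$
is thick. Let $K_{j+1}$ be the set of points above which the chord of $\Omega_j$ is longer than $1/2$. By part 3 it is thick, and in particular nonempty.

We have $\overline{K_{j+1}}\subset\Phi_{1/4}(\overline{K_j})$ for all $j$. Lemma II.3 gives a set $K$ with $0\in K\subset\Phi_{1/4}(K)$. Hence the bound $|z|_\infty\le1$ can be maintained against errors of size $1/4$ in $\eta$. Scaling by $4M(N)$ proves the proposition. ∎

*Proof of Theorem IV.1.* The lower bound is Lemma II.1. For the upper bound fix a stabilizing $F$ and write $u_k=Fx_k+u_k'$. By linearity, $x$ and $z$ are the sums of the states and outputs of the $m$ single-input plants
$$(A+BF,\ B_i,\ C+DF,\ D_i),\qquad 1\le i\le m.$$
Here $B_i$ and $D_i$ are the $i$-th columns of $B$ and $D$. The $i$-th plant is driven by the $i$-th coordinate of $u'+w$.

Let $T_i$ be the $i$-th column of $T_F$, and let $\Delta_F(\zeta)=\det(I-\zeta(A+BF))$. The numerator of the $i$-th plant is $N_i=\Delta_FT_i$. Applying (3) with $g=1/\Delta_F$ gives $M(N_i)\le\|T_i\|_2$.

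Control each of the $m$ plants separately, using Lemma II.2 and Proposition IV.2. The combined controller is admissible, and we obtain
$$
\gamma_{\rm nl}\le4\sum_{i=1}^m\|T_i\|_2\le4\sqrt m\,\|T_F\|_2 .
$$
Take the infimum over $F$. ∎

## V. Values of integer polynomials

The adversary in the game of Section II B may be a rounding error. This leads to an arithmetic application.

Let $\theta$ be an algebraic number of degree $n$. Let $f\in\mathbb Z[\zeta]$ be its primitive minimal polynomial, and put $M(\theta)=M(f)$. For an integer $h\ge1$, let $V_J$ be the number of distinct values $a(\theta)$, where $a$ runs over the integer polynomials of degree less than $J$ with coefficients in $[-h,h]$.

The exponential growth rate of $V_J$ is at most $\min(2h+1,M(\theta))$. Such rates occur in the study of Bernoulli convolutions and of the growth of linear groups. For coefficients $\pm1$, Breuillard and Varjú [19] proved the lower bound $\min(2,M(\theta))^{0.44}$. Theorem III.2 gives the exact rate as soon as the height exceeds a fixed multiple of the Mahler measure.

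**Theorem V.1.** *If $h+1\ge\frac e2M(\theta)$, then there is $c=c(\theta,h)>0$ with $V_J\ge c\,M(\theta)^J$ for all $J\ge1$, and $V_J^{1/J}\to M(\theta)$.*

The conclusion requires $2h+1\ge M(\theta)$, so the condition on $h$ is optimal up to a constant factor. For coefficients in $\{-1,0,1\}$ the theorem covers every $\theta$ with $M(\theta)\le4/e=1.47\ldots$, whatever its degree.

*Proof.* By Theorem III.2, $\gamma(f)<eM(\theta)$. So we can fix an admissible strategy for $f$, with gain $\gamma$, and a number $\delta>0$ such that $\gamma/2+\delta<h+1$.

Identify polynomials of degree less than $J+n$ with $\mathbb R^{J+n}$. Let $E$ be the subspace of real multiples of $f$. By Gauss's lemma, the lattice $E\cap\mathbb Z^{J+n}$ has the basis $f,\zeta f,\dots,\zeta^{J-1}f$. Let $v_J$ be its covolume. By (3), each basis vector has distance at least $M(\theta)$ from the span of the later ones. Hence $v_J\ge M(\theta)^J$.

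The orthogonal projection $\Gamma$ of $\mathbb Z^{J+n}$ onto the $n$-dimensional space $E^\perp$ is a lattice of covolume $1/v_J$. Two integer polynomials have the same projection exactly when they have the same value at $\theta$.

Let $\omega$ be the volume of an $n$-dimensional ball of radius $\delta/2$. By averaging over translates, some such ball contains at least $\omega v_J$ points of $\Gamma$. Subtracting one of them, we get at least $\omega v_J$ points of $\Gamma$ of norm at most $\delta$.

Let $r$ be one of these points. Then $a=f\psi+r$ has integer coefficients for some real polynomial $\psi$ of degree less than $J$. Run the strategy, scaled by $1/2$, for $J$ steps. At each step choose the error in $[-1/2,1/2]$ so that $\xi_k-\psi_k\in\mathbb Z$. With $\xi=\sum_{k<J}\xi_k\zeta^k$, the polynomial
$$a'=a+f(\xi-\psi)=f\xi+r$$
has integer coefficients, and $a'(\theta)=a(\theta)$.

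The first $J$ coefficients of $a'$ have modulus at most $\gamma/2+\delta<h+1$, and hence at most $h$. The last $n$ coefficients are bounded by a constant $L$ independent of $J$, because the strategy is admissible. Therefore
$$(2L+1)^n\,V_J\ge\omega v_J\ge\omega M(\theta)^J .$$

For the upper bound, note that $\Gamma$ has covering radius at most $\frac12\sqrt{J+n}$. The points counted by $V_J$ have norm at most $h\sqrt J$. Their Voronoi cells thus lie in a ball of radius $O(\sqrt J)$, which gives $V_J=O(J^{n/2}v_J)$. Finally, $v_J^2$ is the Toeplitz determinant of order $J$ with symbol $|f|^2$. By Szegő's limit theorem, $v_J^{1/J}\to M(\theta)$. ∎
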